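\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\k{\Bbbk}
\def\n{\mathfrak n}
\def\Sym{\operatorname{Sym}}
\def\Tor{\operatorname{Tor}}
\def\tr{\operatorname{tr}}
\def\id{\operatorname{id}}

\title{On the syzygies of determinantal rings and $A_\infty$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in characteristic zero, which determinantal and Pfaffian ideals of the expected grade have a minimal free resolution that is a differential graded algebra. For minors of size at least two, this happens only for maximal minors and for the submaximal minors of a square matrix. We also show that the Koszul complex of the ring defined by the $(r+1)$-minors of a generic $m\times n$ matrix, $m\leq n$, is formal if and only if $m\leq 2r$ or $m=n=2r+1$. In the other cases we compute a higher multiplication $m_{r+2}$ that cannot be removed.
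\end{abstract}

\maketitle

\section*{Introduction}

In 1977 Buchsbaum and Eisenbud conjectured that the minimal free resolution of a cyclic module over a local ring is a differential graded (DG) algebra, and proved this for resolutions of length at most three \cite{BE}. The conjecture fails in general \cite{Av}, and the problem became to decide for which classes of ideals it holds. The ideals of minors of a matrix are among the oldest such classes, and in characteristic zero Lascoux described their resolutions in 1978 \cite{La}. A DG algebra structure is known for maximal minors, by Srinivasan \cite{Sr89}. It is also known for the submaximal minors of a square matrix, which are covered by the theorem of Kustin and Miller on Gorenstein ideals of grade four \cite{KM}. The closest negative result is Srinivasan's, for the $4\times4$ Pfaffians of a generic skew-symmetric $6\times 6$ matrix \cite{Sr92}. To our knowledge the problem has remained open for all other minors of size at least two.

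More is known after reduction modulo the maximal ideal. Sam, VandeBogert and Weyman recently proved that the Tor algebra of a generic determinantal ring is Koszul, and computed the Poincar\'e series of the residue field \cite[Theorem 7.1.1, Corollary 7.1.2]{SVW}. The passage from the first result to the second uses the degeneration of a spectral sequence, which is weaker than formality of the Koszul complex. Both problems concern higher multiplications. The Tor algebra and the resolution always carry $A_\infty$-structures (see \cite{Bu}). Formality means that the higher multiplications can be removed from the first, and a DG algebra structure means that they can be removed from the second.

Our approach comes from the work of Klamt and Stroppel on the Ext algebra of the parabolic Verma modules for the pair $(\mathfrak{gl}_{m+n},\mathfrak{gl}_m\oplus\mathfrak{gl}_n)$ \cite{KS}. They compare homological degrees with the length function, deduce that most of Merkulov's higher multiplications vanish, and compute those that survive in small cases. The terms of the Lascoux resolution are parabolic Verma modules for the same pair \cite{EH}. They are indexed by partitions, the length is the size of the partition, and the internal degree is governed by its Durfee square. For $(r+1)$-minors the comparison of these degrees gives a general vanishing theorem (Theorem \ref{vanish}), in which the first possible survivor is $m_{r+2}$. We compute it on explicit cycles. The outcome is the formality theorem (Theorem \ref{formal}): for a generic $m\times n$ matrix with $m\leq n$, the Koszul complex is formal exactly when $m\leq 2r$ or $m=n=2r+1$.

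On the resolution itself, the same degrees single out one instance of the associative law whose leading term is a linear equation in the Tor algebra. We show that this equation has no nonzero solution. This gives the main result (Theorem \ref{main}): the two known cases are the only ones in which the resolution is a DG algebra. It holds for every determinantal ideal of the expected grade in a local ring of residue characteristic zero, with entries in the maximal ideal. The excluded multiplications are not assumed to be commutative, homogeneous or equivariant. Theorem \ref{pfaff} is the corresponding classification for Pfaffians, and contains Srinivasan's example as its first negative case.

\section{Preliminaries and the Lascoux resolution}

Throughout, $\k$ is a field of characteristic zero and $1\leq r<m\leq n$. Let $V$ and $U$ be vector spaces of dimensions $m$ and $n$, and put $G=GL(V)\times GL(U)$ and $S=\Sym(V\otimes U)$. Let $R$ be the quotient of $S$ by the $(r+1)$-minors of the generic matrix. The Koszul complex and the Tor algebra are
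\[
K=R\otimes\textstyle\bigwedge(V\otimes U),\qquad T=H(K)=\Tor^S(R,\k).
\]
They have a homological and an internal grading. We write $T_i$ for the part of homological degree $i$.

For a partition $\kappa$ let $\kappa'$ be its transpose, $|\kappa|$ its size and $s(\kappa)$ the side of its Durfee square. Let $\kappa^+$ be obtained by adding $r$ to each of the first $s(\kappa)$ parts. We write $\mathbb S_\nu$ for the Schur functor of highest weight $\nu$ and put $L_\nu=\mathbb S_{\nu'}$, so that $L_{(j)}=\bigwedge^j$.

\begin{Theorem}[{\cite{La}, \cite[\S6.1]{We}}]\label{lascoux}
We have $T=\bigoplus_\kappa T_\kappa$, where
\[
T_\kappa=L_{\kappa^+}V\otimes L_{(\kappa')^+}U
\]
lies in homological degree $|\kappa|$ and internal degree $|\kappa|+r\,s(\kappa)$.
\end{Theorem}

Thus $T_\kappa\neq0$ if and only if $\kappa$ has at most $m-r$ columns and at most $n-r$ rows. The \emph{strand} $T^{(s)}$ is the sum of the $T_\kappa$ with $s(\kappa)=s$. Strand numbers add under multiplication.

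The objects $R$, $K$ and $T$ are polynomial functors of $(V,U)$, and their differentials and products are natural transformations. Polynomial functors form a semisimple category, and they can also be evaluated on super vector spaces (see \cite{SS}). The $T_\kappa$ are simple and pairwise non-isomorphic. Semisimplicity gives the following, in one variable as well as in two.

\begin{Lemma}\label{natural}
\begin{enumerate}
\item Every $G$-equivariant map between the values of two polynomial functors at $(V,U)$ is induced by a natural transformation.
\item Suppose a natural transformation into a simple functor is nonzero on some pair of super vector spaces. Then it is surjective, and hence nonzero wherever its target is nonzero.
\end{enumerate}
\end{Lemma}

\section{The Tor algebra via transposition}

\subsection{The transposed Koszul complex}
We evaluate all functors on two purely odd spaces, with underlying vector spaces $\bar V$ and $\bar U$, and mark the result with a bar. This transposes every partition. The tensor product of two odd spaces is even, so $\bar S$ is an ordinary polynomial ring in variables $x_{pq}$. The row index $p$ refers to $\bar V$ and the column index $q$ to $\bar U$. The Cauchy decomposition of $R$ \cite{DEP} and Theorem \ref{lascoux} become
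\begin{equation}\label{bar}
\bar R=\bigoplus_{\nu_1\leq r}\mathbb S_\nu\bar V\otimes\mathbb S_\nu\bar U,\qquad
\bar T_\kappa=\mathbb S_{\kappa^+}\bar V\otimes\mathbb S_{(\kappa')^+}\bar U .
\end{equation}
The complex $\bar K$ is the exterior algebra over $\bar R$ on symbols $e_{pq}$, with $de_{pq}=x_{pq}$. The \emph{weight} of a monomial records its total degree in each row and in each column.

\begin{Lemma}\label{mono}
Let $0\leq k\leq r$. The following statements hold in $\bar R$, also after permuting rows and columns.
\begin{enumerate}
\item A monomial of degree greater than $r$ in some row or column is zero.
\item The monomial $x_{11}^r\cdots x_{jj}^r\,x_{j+1,j+1}^k$ is nonzero and spans its weight space.
\item The monomial $x_{11}^{r-k}x_{12}^kx_{21}^k$ is a nonzero multiple of $x_{11}^rx_{22}^k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The weights of $\mathbb S_\nu$ are dominated by $\nu$. This gives (1). It also shows that only $\nu=(r^j,k)$ contributes to the weight space in (2), which therefore has dimension one.

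Let $\Delta_j$ be the leading principal $j$-minor. The polynomial $\Delta_j^{r-k}\Delta_{j+1}^k$ lies in the summand $\nu=(r^j,k)$ of $\bar S$. For the apolarity form on $\bar S$, the monomials are an orthogonal basis and different Cauchy summands are orthogonal. Hence a monomial that occurs in this polynomial is nonzero in $\bar R$. This applies to the monomial in (2) and, for $j=1$, to both monomials in (3).
\end{proof}

\subsection{Highest weight cycles}
For a partition $\kappa$ with $s=s(\kappa)$ put
\[
z_\kappa=x_{11}^r\cdots x_{ss}^r\prod_{(p,q)\in\kappa}e_{pq}.
\]
These are Kostant's cycles \cite{Ko} in the present setting. Related factorizations into hooks appear in \cite{CKR} for the second Veronese ring, and generation of $T$ by its first strand is proved in \cite{SVW}. We need two specific products, so we give the argument.

\begin{Lemma}\label{kostant}
The element $z_\kappa$ is a cycle, and its class is a nonzero highest weight vector of $\bar T_\kappa$.
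\end{Lemma}

\begin{proof}
Every box of $\kappa$ lies in one of the first $s$ rows or columns. So $dz_\kappa=0$ by Lemma \ref{mono}(1), and $z_\kappa\ne0$ by Lemma \ref{mono}(2). Raising operators kill the first factor by Lemma \ref{mono}(1), and the second because $\kappa$ is a Young diagram. The weight of $z_\kappa$ is $(\kappa^+,(\kappa')^+)$.

Now add up the weights of the first $s$ rows and of the first $s$ columns. For $z_\kappa$ the sum is $2rs+|\kappa|+s^2$. For a monomial with $rs-1$ factors $x$ and $|\kappa|+1$ factors $e$, it is at most $2(rs-1)+|\kappa|+1+s^2$. Hence $z_\kappa$ is not a boundary.
\end{proof}

\begin{Cor}\label{products}
Both $T_{(2)}\cdot T_{(2,1)}$ and $T_{(1,1)}\cdot T_{(1,1,1)}$ contain $T_{(2,2,1)}$.
\end{Cor}

\begin{proof}
Up to sign, $z_{(2,2,1)}$ equals each of
\[
(x_{22}^re_{22}e_{21})(x_{11}^re_{11}e_{12}e_{31}),\qquad
(x_{22}^re_{22}e_{12})(x_{11}^re_{11}e_{21}e_{31}).
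\]
The four factors arise from $z_{(2)}$, $z_{(2,1)}$, $z_{(1,1)}$ and $z_{(1,1,1)}$ by permuting rows and columns. Now apply Lemmas \ref{kostant} and \ref{natural}.
\end{proof}

\section{Special cases}

By Theorem \ref{lascoux}, all of $T_2$ and $T_3$ lies in the first strand, while $T_5$ meets the second. We show that the product $T_2\otimes T_3\to T_5$ is nondegenerate in a strong sense. We treat the smallest relevant matrix first and reduce the general case to it.

\subsection{The case $(m,n)=(r+2,r+3)$}
Here $T_2=A\oplus B$, $T_3=C\oplus D$ and $T_5=T_{(2,2,1)}$. Up to powers of the determinants,
\begin{align*}
A&=T_{(2)}=\{\text{traceless maps }\textstyle\bigwedge^2U\to U\}, & B&=T_{(1,1)}=\mathfrak{sl}(V)\otimes U^*,\\
C&=T_{(2,1)}=V\otimes\mathfrak{sl}(U), & D&=T_{(1,1,1)}=(\Sym^2V\otimes V^*)_0,
\end{align*}
and $T_5=V\otimes U^*$. The index $0$ denotes the traceless part. We use three facts about the product.

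First, $A\cdot D=0$. Indeed, $SL(V)$ acts trivially on $A$, and $D$ is a simple $SL(V)$-module different from $V$.

Second, $A\cdot C\neq0$ by Corollary \ref{products}. Since $A^*$ occurs only once in $\mathfrak{sl}(U)\otimes U$, this product is a nonzero multiple of
\begin{equation}\label{AC}
\varphi\cdot(v\otimes X)=v\otimes\bigl(u\mapsto\tr(X\circ\varphi(u\wedge-))\bigr).
\end{equation}

Third, $B\cdot D\ne0$ by Corollary \ref{products}. Since $SL(U)$ acts trivially on $D$, Schur's lemma gives
\begin{equation}\label{BD}
(Y\otimes\xi)\cdot D\subset V\otimes\xi\qquad\text{for }Y\in\mathfrak{sl}(V),\ \xi\in U^*.
\end{equation}

As $C$ and $D$ are simple, no nonzero element of $C$ annihilates $A$, and no nonzero element of $D$ annihilates $B$.

\begin{Prop}\label{rigid}
Let $m\geq r+2$ and $n\geq r+3$. If linear maps $y,y'\colon T_2\to T_3$ satisfy
\begin{equation}\label{lin}
y'(b)\,c=b\,y(c)\qquad\text{for all }b,c\in T_2,
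\end{equation}
then $y=y'=0$.
\end{Prop}

\begin{proof}[Proof for $(m,n)=(r+2,r+3)$]
The elements of $T_2$ are central, so the hypothesis is symmetric in $y$ and $y'$. Choose a basis $u_1,\dots,u_n$ of $U$ and put
\[
b=(u_{n-1}^*\wedge u_n^*)\otimes u_1\in A,\qquad W=\langle u_{n-1}^*,u_n^*\rangle .
\]
By \eqref{AC} and $A\cdot D=0$ we have $b\,T_3\subset V\otimes W$. Hence $y'(b)\,T_2\subset V\otimes W$.

Write $y'(b)=\sum_i v_i\otimes X_i+d_0$, where the $v_i$ form a basis of $V$ and $d_0\in D$. Multiplying by $A$, we see that each $X=X_i$ satisfies
\[
\tr(X\circ\varphi(u_j\wedge-))=0\qquad\text{for all }\varphi\in A\text{ and }j\leq n-2 .
\]
These conditions define a subspace of $\mathfrak{sl}(U)$ that is stable under the upper triangular matrices. If it were nonzero, it would contain the highest weight vector $X=u_n^*\otimes u_1$. Since $n\geq4$ we may take $j=2$. The trace is then $u_n^*(\varphi(u_2\wedge u_1))$, which is nonzero for $\varphi=(u_1^*\wedge u_2^*)\otimes u_n$. So all $X_i$ vanish.

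By \eqref{BD}, the element $d_0$ now annihilates $Y\otimes\xi$ whenever $\xi\notin W$. Such elements span $B$, so $d_0=0$. As the basis varies, the elements $b$ span $A$. Thus $y'$ vanishes on $A$, and by symmetry so does $y$.

For $b\in B$ and $c\in A$, equation \eqref{lin} now reads $y'(b)c=0$. Therefore $y'(B)\subset D$, and likewise $y(B)\subset D$. Finally take $b=Y\otimes\xi$ and $c=Y'\otimes\xi'$ with $\xi,\xi'$ linearly independent. The two sides of \eqref{lin} lie in $V\otimes\xi'$ and in $V\otimes\xi$, so both vanish. For fixed $b$ these elements $c$ span $B$. Hence $y'(b)=0$, and by symmetry $y=0$.
\end{proof}

\subsection{Reduction of the general case}

\begin{proof}[Proof of Proposition \ref{rigid} in general]
Consider surjections $V\to V_0$ and $U\to U_0$ onto spaces of dimensions $r+2$ and $r+3$. They induce a surjection of algebras $\pi\colon T\to T^0$, where $T^0$ is the Tor algebra for $(V_0,U_0)$.

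If $\pi(b)=0$, then $\pi(y'(b))$ annihilates $T^0_2$ by \eqref{lin}. It is therefore zero, by the special case applied with $y=0$. So $\pi y'$ factors through $\pi$, and the same holds for $\pi y$. The induced maps solve \eqref{lin} in $T^0$, whence $\pi y=\pi y'=0$.

The intersection of the kernels of all these maps $\pi$ is a $G$-submodule. It contains neither $T_{(2,1)}$ nor $T_{(1,1,1)}$, so $y$ and $y'$ take values in $T_{(3)}$. If $T_{(3)}\neq0$, then $m\geq r+3$, and the same argument with the roles of $V$ and $U$ exchanged removes this summand too.
\end{proof}

\section{The $A_\infty$-structure on $T$}

We refer to \cite{Ke} for $A_\infty$-algebras. With our grading, $m_l$ raises the homological degree by $l-2$, and the component $f_l$ of a morphism raises it by $l-1$. The DG algebra $K$ is \emph{formal} if a chain of quasi-isomorphisms of DG algebras joins it to $T$. Equivalently, there is an $A_\infty$-isomorphism with $f_1=\id$ from a minimal model of $K$ to $(T,m_2)$.

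We use Merkulov's model \cite{Me} with the choices made in \cite[\S6]{KS}. Split $K$, as a polynomial functor, into the boundaries, a copy of $T$ consisting of cycles, and a complement to the cycles. Let $\Pi$ be the projection onto $T$. Let $Q$ send each boundary to its preimage in the complement and vanish on the other two summands. Put $Q\lambda_1=-\id$ formally, and for $l\geq2$ put
\begin{equation}\label{merk}
\lambda_l(t_1,\dots,t_l)=\sum_{i=1}^{l-1}\pm\,Q\lambda_i(t_1,\dots,t_i)\cdot Q\lambda_{l-i}(t_{i+1},\dots,t_l),\qquad m_l=\Pi\lambda_l .
\end{equation}
With the signs of \cite{Me}, this is a strictly unital minimal model of $K$. All its operations are natural in $(V,U)$, and in particular they preserve the internal degree.

\begin{Theorem}[General Vanishing Theorem]\label{vanish}
Consider a strictly unital minimal $A_\infty$-structure on $T$ that preserves the internal degree, and let $l\geq3$. Then $m_l=0$ unless $l=2+rk$ for an integer $k\geq1$ with
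\[
2+(r-1)k\leq m-r\qquad\text{and}\qquad 2l-2\leq(m-r)(n-r).
\]
In that case $m_l$ maps $T^{(s_1)}\otimes\dots\otimes T^{(s_l)}$ to $T^{(s_1+\dots+s_l-k)}$.
\end{Theorem}

\begin{proof}
By strict unitality we may assume that all $s_i\geq1$. On $T^{(s)}$ the internal degree exceeds the homological degree by $rs$. A nonzero value in $T^{(s)}$ therefore forces $rs=r\sum s_i-(l-2)$. So $l=2+rk$ and
\[
s=\sum s_i-k\geq 2+(r-1)k .
\]
The value has homological degree at least $2l-2$. By Theorem \ref{lascoux}, strand numbers are at most $m-r$ and homological degrees are at most $(m-r)(n-r)$.
\end{proof}

\subsection{Explicit computation of $m_{r+2}$}
We work in $\bar K$ with rows $0,\dots,r+1$ and columns $0,\dots,r$. Put $\epsilon_p=e_{p0}e_{p1}\cdots e_{pr}$ and define
\begin{align*}
\gamma_j&=x_{j,j-1}^{\,j-1}\,x_{jj}^{\,r+1-j}\,\epsilon_j &&(1\leq j\leq r+1),\\
a_j&=x_{10}^r\,x_{21}^r\cdots x_{j,j-1}^r\,x_{0j}^{\,r-j}\;e_{00}\cdots e_{0j}\;\epsilon_1\cdots\epsilon_j &&(0\leq j\leq r).
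\end{align*}
Factors with exponent zero are omitted. Let $\alpha=a_0=x_{00}^re_{00}$.

\begin{Lemma}\label{system}
\begin{enumerate}
\item Each $\gamma_j$ and each $a_j$ spans the chains of its weight and homological degree. There are no chains of that weight in the next higher degree.
\item The elements $\alpha$ and $\gamma_j$ are cycles, and $\gamma_j\gamma_{j+1}=0$.
\item For $1\leq j\leq r$, the product $a_{j-1}\gamma_j$ is a nonzero multiple of $da_j$, and $da_j\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By Lemma \ref{mono}(1), a nonzero monomial has weight at most $2r+1$ in row $p$, and equality forces the factor $\epsilon_p$. This settles the claim for $\gamma_j$.

A nonzero monomial with the weight of $a_j$ involves only the rows $0,\dots,j$, and it contains $\epsilon_1\cdots\epsilon_j$. A column $q<j$ has weight $r+j+1$, which forces the factor $e_{0q}$. A column $q>j$ has weight $j$, which excludes $e_{0q}$. So only the presence of $e_{0j}$ is undecided, and it is determined by the homological degree. The remaining factor in $\bar R$ is unique up to a scalar by Lemma \ref{mono}(2).

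(2) This follows from Lemma \ref{mono}(1). In $\gamma_j\gamma_{j+1}$, the variables $x$ have degree $(r+1-j)+j$ in column $j$.

(3) In $a_j$ the variables $x$ already have degree $r$ in the rows $1,\dots,j$ and in the columns $0,\dots,j-1$. So only $e_{0j}$ contributes to $da_j$. With $k=r+1-j$ we get
\[
da_j=\pm\,x_{10}^r\cdots x_{j,j-1}^r\,x_{0j}^k\;e_{00}\cdots e_{0,j-1}\;\epsilon_1\cdots\epsilon_j ,
\]
which is nonzero by Lemma \ref{mono}(2). The product $a_{j-1}\gamma_j$ is the same monomial up to sign, with $x_{j,j-1}^rx_{0j}^k$ replaced by $x_{j,j-1}^{r-k}x_{jj}^kx_{0,j-1}^k$. Now use Lemma \ref{mono}(3).
\end{proof}

Let $\rho$ be the rectangular partition with $r+2$ rows and $r+1$ columns.

\begin{Prop}\label{massey}
The class $m_{r+2}(\alpha,\gamma_1,\dots,\gamma_{r+1})$ is a nonzero element of $\bar T_\rho$.
\end{Prop}

\begin{proof}
By Lemma \ref{system}(1), the cycles $\alpha$ and $\gamma_j$ are the only representatives of their classes in their weights. So they lie in the chosen copy of $\bar T$. By \eqref{merk} and Lemma \ref{system}(2), the maps $\lambda_l$ with $l\geq2$ vanish on strings of consecutive $\gamma$'s. Hence
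\[
\lambda_{j+1}(\alpha,\gamma_1,\dots,\gamma_j)=\pm\,Q\lambda_j(\alpha,\gamma_1,\dots,\gamma_{j-1})\cdot\gamma_j .
\]
By induction and Lemma \ref{system}(3), for $j\leq r$ this is a nonzero multiple of $da_j$. By Lemma \ref{system}(1), its image under $Q$ is then a nonzero multiple of $a_j$.

At the last step we obtain a nonzero multiple of
\[
a_r\gamma_{r+1}=x_{10}^r\,x_{21}^r\cdots x_{r+1,r}^r\;\epsilon_0\epsilon_1\cdots\epsilon_{r+1}.
\]
This is a nonzero cycle by Lemma \ref{mono}. It contains every $e_{pq}$, so it is not a boundary. By \eqref{bar}, the only summand of $\bar T$ in its homological degree is $\bar T_\rho$.
\end{proof}

\subsection{Formality}
We write $\delta$ for the Hochschild differential of the graded algebra $T$.

\begin{Theorem}[Formality Theorem]\label{formal}
The DG algebra $K$ is formal if and only if $m\leq2r$ or $m=n=2r+1$.
\end{Theorem}

\begin{proof}
\emph{The case $m\leq 2r$.} Since $2+(r-1)k\geq r+1$, Theorem \ref{vanish} leaves no higher multiplications.

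\emph{The case $m=n=2r+1$.} We use Poincar\'e duality, in the spirit of \cite{Mi}. The ring $R$ is Gorenstein \cite{BV}, so the product $T^{(r)}\otimes T^{(1)}\to T^{(r+1)}\cong\k$ is a perfect pairing \cite{AG}. By Theorem \ref{vanish}, the only possible higher multiplication is
\[
m_{r+2}\colon(T^{(1)})^{\otimes(r+2)}\to T^{(r+1)} .
\]
View it as a multilinear form on the suspension of $T^{(1)}$. Since $K$ is graded commutative, this form vanishes on shuffles \cite{CG}. It is therefore a Lie polynomial in linear forms, and so a sum of brackets with one entry linear. Thus $m_{r+2}=\psi-\psi\tau$ for some homogeneous form $\psi$, where $\tau$ is the cyclic rotation with Koszul signs.

By duality, $\psi=m_2(f\otimes\id)$ for a map $f\colon(T^{(1)})^{\otimes(r+1)}\to T^{(r)}$. Extend $f$ by zero on the other strands. Only the two outer terms of $\delta f$ survive, and by graded commutativity they add up to $\psi-\psi\tau$. Transporting the $A_\infty$-structure along the isomorphism with components $\id$ and $\pm f$ therefore removes $m_{r+2}$. The new structure again satisfies the hypotheses of Theorem \ref{vanish}, so it has no higher multiplications.

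\emph{The case $m\geq2r+1$ and $n\geq2r+2$.} These inequalities say exactly that $T_\rho\neq0$. Suppose that $(f_j)$ is an $A_\infty$-isomorphism from Merkulov's model to $(T,m_2)$ with $f_1=\id$. By Theorem \ref{vanish}, $m_l=0$ for $3\leq l\leq r+1$.

We first remove $f_2,\dots,f_r$ by a standard argument (compare \cite{Sa}). If $f_j$ is the first nonzero map among these, then $\delta f_j=0$. The coderivation of the bar construction defined by $-f_j$ exponentiates to an $A_\infty$-automorphism of $(T,m_2)$, and composing with it removes $f_j$. Once all of them are removed, the morphism equation in arity $r+2$ reads
\[
m_{r+2}=\delta f,\qquad f=\pm f_{r+1}.
\]

This equation is linear in $f$, and $m_{r+2}$ is $G$-invariant. So we may project $f$ to the $G$-invariants, and then lift it to a natural transformation by Lemma \ref{natural}(1). The component of $m_{r+2}-\delta f$ in $T_\rho$ vanishes at $(V,U)$. By Lemma \ref{natural}(2) it vanishes on odd spaces too. In view of Proposition \ref{massey}, we reach a contradiction once we show that
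\[
(\delta f)(\alpha,\gamma_1,\dots,\gamma_{r+1})=0 .
\]

The inner terms vanish, because the products of neighbouring arguments are zero in $\bar T$. The outer terms involve $f(\gamma_1,\dots,\gamma_{r+1})$ and $f(\alpha,\gamma_1,\dots,\gamma_r)$. The weight of each is supported on $r+1$ rows and $r+1$ columns. The first has homological degree $(r+1)^2+r$, which is too large. The second has homological degree $(r+1)^2$, so it can only lie in $\bar T_\kappa$ with $\kappa$ the full square. But its internal degree is $(r+1)^2+r^2$, whereas that of the square is $(r+1)^2+r(r+1)$. So both vanish.
\end{proof}

\begin{Remark}
Briggs, Cameron, Letz and Pollitz call a local ring containing its residue field \emph{Cohen Koszul} if its Koszul complex is formal with Koszul homology algebra \cite{BCLP}. The algebra $T$ is always Koszul \cite[Theorem 7.1.1]{SVW}. So the local ring of $R$ at the origin is Cohen Koszul if and only if $m\leq2r$ or $m=n=2r+1$.
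\end{Remark}

\section{Multiplications on the resolution}

Let $(P,\n)$ be a noetherian local ring whose residue field $\k$ has characteristic zero. A \emph{multiplication} on a free resolution $F$ of a quotient $P/J$, with $F_0=P$, is a chain map $F\otimes_PF\to F$ with unit $1\in F_0$. Multiplications exist, and any two are homotopic. If $F$ is minimal, they therefore all induce the same product on $F/\n F$, namely that of $\Tor^P(P/J,\k)$.

\subsection{Determinantal ideals}

\begin{Theorem}[Main Theorem]\label{main}
Let $1\leq r<m\leq n$, and let $M$ be an $m\times n$ matrix with entries in $\n$. Suppose that the ideal $J$ of $(r+1)$-minors of $M$ has grade $(m-r)(n-r)$. Then the minimal free resolution $F$ of $P/J$ is a DG algebra if and only if
\[
m=r+1\qquad\text{or}\qquad m=n=r+2 .
\]
In all other cases $F$ has no associative multiplication, commutative or not.
\end{Theorem}

\begin{proof}
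The ring $P$ contains $\mathbb Q$. The generic determinantal ideal is perfect of grade $(m-r)(n-r)$, so $F$ is obtained by base change from the Lascoux resolution over $\mathbb Q$ \cite[Theorem 3.5]{BV}. A multiplication on the latter gives one on $F$. Hence every multiplication on $F$ induces on $F/\n F=T$ the product studied above.

In the two listed cases, the generic resolution localized at the origin is a DG algebra by \cite{Sr89} and \cite{KM} respectively. This structure passes to $F$.

In the other cases $m\geq r+2$ and $n\geq r+3$. Suppose that $F$ has an associative multiplication. Choose bases, and let $\mathfrak a\subset P$ be the ideal generated by the structure constants of
\[
F_1\otimes F_2\to F_3\qquad\text{and}\qquad F_2\otimes F_1\to F_3 .
\]
Let $\chi\colon\mathfrak a/\n\mathfrak a\to\k$ be a linear form. Applying it to coordinates gives a map $\chi\colon\mathfrak aF\to T$. For $u\in\mathfrak aF$ and $c\in F$ with residue $\bar c\in T$, we have
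\[
\chi(uc)=\chi(u)\,\bar c,\qquad\chi(cu)=\bar c\,\chi(u).
\]
Fix $a\in F_1$, and define $y,y'\colon T_2\to T_3$ by $y(\bar c)=\chi(ac)$ and $y'(\bar b)=\chi(ba)$. These maps are well defined because $\chi$ kills $\n\mathfrak aF$. Applying $\chi$ to the identity $(ba)c=b(ac)$ gives equation \eqref{lin}. So $y=y'=0$ by Proposition \ref{rigid}.

As $a$ was arbitrary, $\chi$ kills every structure constant, and so $\chi=0$. Thus $\mathfrak a=\n\mathfrak a$, and $\mathfrak a=0$ by Nakayama's lemma. In other words, $F_1F_2=0$.

The resolution has length at least six, so there is a nonzero $b\in d(F_3)$. For every $a\in F_1$, the Leibniz rule gives $0=d(ab)=d(a)\,b$. Hence $Jb=0$. This is impossible, since $J$ contains a nonzerodivisor.
\end{proof}

\begin{Remark}
In the negative cases of Theorem \ref{main}, every strictly unital $A_\infty$-structure on $F$ has $m_3\neq0$. By localization, the Lascoux resolution over $S$ has no associative multiplication either.

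When $m\geq2r+1$ and $n\geq2r+2$, Theorem \ref{formal} gives a second proof, since an associative multiplication on $F$ would make $K$ formal. In the remaining negative cases $K$ is formal, so no Massey product in Koszul homology detects the obstruction.
\end{Remark}

\subsection{Pfaffian ideals}
In this subsection $\dim V=n\geq2r+2$, and $T$ is the Tor algebra of the quotient of $\Sym(\bigwedge^2V)$ by the Pfaffians of size $2r+2$. This ring is Gorenstein of codimension $\binom{n-2r}{2}$. By \cite{JPW} and \cite[\S6.4]{We},
\[
T_1=\textstyle\bigwedge^{2r+2}V,\qquad T_2=\mathbb S_{(2,1^{2r+2})}V,
\]
in internal degrees $r+1$ and $r+2$. The part of $T_3$ of internal degree $2r+3$ is $\mathbb S_{(2^{2r+3})}V$. For $n=2r+3$ the product of $T_1$ and $T_2$ is a perfect pairing \cite{AG}. By Lemma \ref{natural}(2), it is nonzero for all larger $n$.

\begin{Prop}\label{rigidP}
Let $n\geq2r+4$. If a bilinear map $w\colon T_1\times T_1\to T_2$ satisfies $w(a,b)\,c=a\,w(b,c)$ for all $a,b,c\in T_1$, then $w=0$.
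\end{Prop}

\begin{proof}
First let $n=2r+4$. Up to powers of the determinant, $T_1=\bigwedge^2V^*$, $T_2=\mathfrak{sl}(V)$, and their product lies in $\Sym^2V^*$. There is only one equivariant product up to a scalar. It sends $(a,X)$ to the quadratic form $v\mapsto a(Xv,v)$. In particular, no nonzero $X$ annihilates $T_1$.

Let $a$ and $b$ be forms of rank two, with kernels $V_a$ and $V_b$, and put $X=w(a,b)$. For every $c$, the quadratic form $Xc=a\,w(b,c)$ vanishes on $V_a$. Hence $Xv\wedge v=0$ for all $v\in V_a$, and $X$ acts on $V_a$ by a scalar. The identity $cX=w(c,a)\,b$ shows the same for $V_b$.

For general $a$ and $b$ we have $V_a+V_b=V$ and $V_a\cap V_b\neq0$. Then $X$ is scalar and traceless, so $X=0$. Such pairs span $T_1\otimes T_1$, and therefore $w=0$.

For larger $n$, let $\pi\colon T\to T^0$ be induced by a surjection of $V$ onto a space of dimension $2r+4$. If $\pi(a)=0$ or $\pi(b)=0$, then $\pi(w(a,b))$ annihilates $T_1^0$ and so vanishes. Thus $\pi w$ descends to a solution in $T^0$, and $\pi w=0$. Since $T_2$ is simple, the kernels of all these maps $\pi$ meet $T_2$ in no common nonzero element.
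\end{proof}

\begin{Theorem}\label{pfaff}
Let $r\geq1$ and $n\geq2r+2$, and let $M$ be a skew-symmetric $n\times n$ matrix with entries in $\n$. Suppose that the ideal $J$ of its Pfaffians of size $2r+2$ has grade $\binom{n-2r}{2}$. Then the minimal free resolution $F$ of $P/J$ is a DG algebra if and only if $n\leq2r+3$. Otherwise $F$ has no associative multiplication.
\end{Theorem}

\begin{proof}
For $n\leq2r+3$ the length of $F$ is at most three, and \cite{BE} applies. Let $n\geq2r+4$, and suppose that $F$ has an associative multiplication. As in the proof of Theorem \ref{main}, we have $F/\n F=T$ as algebras.

Let $\mathfrak a$ be generated by the structure constants of $F_1\otimes F_1\to F_2$. For a linear form $\chi$ on $\mathfrak a/\n\mathfrak a$, the map $w(\bar a,\bar b)=\chi(ab)$ satisfies the hypothesis of Proposition \ref{rigidP}. Hence $\chi=0$, and $\mathfrak a=0$ by Nakayama's lemma. But for distinct basis elements $a$ and $b$ of $F_1$ we have $d(ab)=d(a)b-d(b)a\neq0$.
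\end{proof}

\subsection{Remaining cases}
Our proofs use characteristic zero, and we have not treated symmetric matrices. For the $(r+1)$-minors of a symmetric $(r+3)\times(r+3)$ matrix, the second strand of the Tor algebra is one-dimensional. The analogue of \eqref{lin} then has many solutions, so a different argument is needed. We leave this open.

\begin{Question}
For which $n\geq r+3$ is the minimal free resolution of the $(r+1)$-minors of a generic symmetric $n\times n$ matrix a DG algebra?
\end{Question}

\end{document}
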